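\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\setlist[enumerate]{font=\normalfont,label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\FOL}{\mathrm{FOL}}
\newcommand{\MSOL}{\mathrm{MSOL}}
\newcommand{\CMSOL}{\mathrm{CMSOL}}
\newcommand{\CFOL}{\mathrm{CFOL}}
\newcommand{\dd}{\mathrm{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\rich}{\sqcup_{\mathit{rich}}}
\newcommand{\op}{\mathbin{\Box}}

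\begin{document}

\title[A Short Proof of the Finite Rank Theorem]{Connection Matrices of Definable Graph Parameters:\\ A Short Proof of the Finite Rank Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Finite Rank Theorem of T.~Kotek and J.A.~Makowsky (2014): if $\cL$ is a tame fragment of Second Order Logic for which the rich disjoint union is smooth, then the connection matrix of an $\cL$-definable polynomial with respect to an $\cL$-sum-like operation has finite rank. We show that this matrix is, up to a scalar, of the form $WMW^{tr}$, where $M$ is the $(0,1)$ connection matrix of a single $\cL$-sentence. Smoothness is then needed only once. The same identity gives the Bilinear Reduction Theorem over all commutative semirings, and the Finite Rank Theorems for $\CMSOL$-polynomials and $\CFOL$-parameters.
\end{abstract}

\maketitle

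\section{Introduction}

\subsection*{Difficulties in proving finite rank}

Let $\Box$ be a binary operation on finite structures and let $f$ be an invariant with values in a field. The \emph{connection matrix} $M(\Box,f)$ has a row and a column for each structure, and its entries are the values $f(\fA\op\fB)$. The \emph{Finite Rank Theorem} says that this matrix has finite rank when $f$ and $\Box$ are definable in a suitable logic. A submatrix of infinite rank is therefore a certificate of non-definability.

For a definable \emph{property} and a smooth operation the theorem is immediate, because the matrix has only finitely many distinct rows. For a definable \emph{polynomial} there is an obstacle. Its terms contain factors $X^{|\{y\,:\,\psi(y)\}|}$, and whether an element of $\fA$ satisfies $\psi$ in $\fA\op\fB$ may depend on $\fB$. So a term need not be the product of a contribution from $\fA$ and a contribution from $\fB$.

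\subsection*{Connection matrices and earlier proofs}

Connection matrices of graph parameters go back to M.~Freedman, L.~Lov\'asz and A.~Schrijver \cite{FLS}, cf.\ \cite{Lovasz}. The Finite Rank Theorem for Monadic Second Order Logic with modular counting, $\CMSOL$, is due to B.~Godlin, T.~Kotek and J.A.~Makowsky \cite{GKM}, and it was extended to further operations in \cite{Mak09}. The general form, for all tame fragments and all sum-like operations, is the main theorem of \cite{KM}.

The proof in \cite[Section 8]{KM} builds on \cite{CMR,Mak04} and follows the dependence on $\fB$ through the polynomial. It first decomposes the range of summation into pairs of Hintikka types. It then applies smoothness again inside every product, with an extra constant on one side or the other, and constructs a new formula for each product, each side and each type of the opposite side. This is written out for one set variable and two indeterminates, and a normal form lemma is quoted for the general case. A related decomposition theorem, for fragments of weighted $\MSOL$, was proved by M.~Droste and E.~Paul \cite{DP}.

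\subsection*{Reducing polynomials to properties}

We remove the dependence before decomposing anything. Each set $\{y:\psi(y)\}$ is made into a summation variable $Y$, and its definition is moved into the summation condition. The weight of a term is then a product of factors $X^{|Y|}$, which splits over $\fA$ and $\fB$ for trivial reasons. All the logic is left in one sentence $\Omega$, and we obtain
\[
M(\Box,P)=c\cdot W\cdot M(\rich,\Omega)\cdot W^{tr}.
\]
Thus the theorem for polynomials follows in one step from the easy theorem for properties.

Both ingredients are known. Normal forms which turn a definable polynomial into the generating function of one formula were given by B.~Courcelle \cite{Cou08} for $\MSOL$, and by T.~Kotek, J.A.~Makowsky and B.~Zilber \cite{KMZ} for $\SOL$, cf.\ \cite[Theorem 6.6]{MRK}. Splitting a weighted sum over the satisfying assignments of a formula is the method of B.~Courcelle and M.~Mosbah \cite{CM}, and of \cite{CMR}. The closest precedent is \cite{Cou08}, where such a normal form is used to compute polynomials on graphs of bounded clique-width. Our contribution is the observation that these two steps alone prove the general theorem of \cite{KM}, and that they bound the rank by that of one Boolean matrix. Both steps are proved in full below.

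\subsection*{Outline of the paper}

Section \ref{se:example} shows the argument on an example. Section \ref{se:framework} contains the definitions and statements, and Section \ref{se:merits} discusses what the argument does and does not give. The whole proof of the Finite Rank Theorem is in Section \ref{se:proof}. In Section \ref{se:cmsol} we treat $\CMSOL$ and its first order part $\CFOL$ without assuming smoothness.

\section{Connection Matrices for a Neighborhood Polynomial}
\label{se:example}

For a set $Z$ of vertices of a graph $G$, let $N_G(Z)$ be the set of vertices with a neighbor in $Z$. Consider
\[
P(G)=\sum_{Z\subseteq V(G)}X_1^{|Z|}X_2^{|N_G(Z)|}
\]
and the join $G\bowtie H$. The terms of $P(G\bowtie H)$ do not split: the part of the neighborhood of $Z$ inside $G$ is $N_G(Z\cap V(G))$ if $Z$ misses $H$, and is all of $V(G)$ otherwise.

Now sum $X_1^{|Z|}X_2^{|Y|}$ over all pairs $(Z,Y)$ with $Y=N_{G\bowtie H}(Z)$. This is the same sum, but its terms split. Write $Z_G,Y_G$ for the parts of $Z,Y$ in $G$. The condition on $(Z,Y)$ depends only on the truth values of
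\[
Z_G=\emptyset,\qquad Y_G=V(G),\qquad Y_G=N_G(Z_G)
\]
and of the same three statements for $H$. Grouping the pairs $(Z_G,Y_G)$ and $(Z_H,Y_H)$ by these truth values writes $P(G\bowtie H)$ as a bilinear form in eight polynomials of $G$ and eight polynomials of $H$. Hence $M(\bowtie,P)$ has rank at most $8$.

\section{Connection Matrices for $\cL$-Polynomials: The Framework}
\label{se:framework}

The setting is that of \cite{KM}. Structures are finite, and vocabularies are finite sets of relation and constant symbols. We write $[\,\cdot\,]\in\{0,1\}$ for the truth value of a statement, and $\bar U\subseteq A$ if $\bar U$ is a tuple of subsets of $A$.

\subsection*{Tame fragments and sum-like operations}

The \emph{rich disjoint union} $\fA\rich\fB$ of two $\tau$-structures has universe $A\sqcup B$. It interprets a relation symbol $R$ by $R^{\fA}\cup R^{\fB}$, keeps the constants of both structures, and has two new unary predicates for $A$ and $B$. We call its vocabulary $\tau^+$.

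A \emph{scalar $\cL$-transduction} $\Phi$ from $\sigma$ to $\rho$ consists of an $\cL(\sigma)$-formula $\delta(x)$ and $\cL(\sigma)$-definitions of the symbols of $\rho$. It maps a $\sigma$-structure $\fD$ to the $\rho$-structure $\Phi^\star(\fD)$ so defined on the set of elements satisfying $\delta$. The \emph{backward translation} $\Phi^\sharp(\theta)$ of a $\rho$-sentence $\theta$ substitutes these definitions into $\theta$ and restricts its quantifiers to $\delta$. By construction, $\fD\models\Phi^\sharp(\theta)$ iff $\Phi^\star(\fD)\models\theta$. A \emph{vectorized} transduction is defined in the same way, with $d$-tuples in place of elements.

An operation $\Box$ from pairs of $\tau$-structures to $\rho$-structures is \emph{$\cL$-sum-like} if $\fA\op\fB=\Phi^\star(\fA\rich\fB)$ for some scalar $\cL$-transduction $\Phi$. It is \emph{$\cL$-product-like} if this holds for a vectorized one.

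Of the conditions that define a \emph{tame fragment} $\cL$ of $\SOL$ in \cite[Section 3]{KM}, we use only the following.
\begin{enumerate}[label=(T\arabic*)]
\item $\cL$ contains the atomic formulas and is closed, up to equivalence, under Boolean operations and first order quantification.
\item $\cL$ is closed under backward translation along scalar $\cL$-transductions.
\item Formulas have a quantifier rank. For each $\tau$ and $q$ there are, up to equivalence, finitely many $\cL(\tau)$-sentences of rank at most $q$.
\end{enumerate}
Write $\fA\equiv_q\fA'$ if the two structures satisfy the same $\cL$-sentences of rank at most $q$. The operation $\rich$ is \emph{$\cL$-smooth} if, for every vocabulary and every $q$, the $\equiv_q$-class of $\fA\rich\fB$ depends only on the $\equiv_q$-classes of $\fA$ and $\fB$.

\subsection*{$\cL(\rho)$-polynomials}

Fix a finite set $\bX$ of indeterminates.

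\begin{definition}[$\cL$-polynomials]
\label{def:pol}
A \emph{monomial} is a finite product of factors $t$ and $\prod_{y:\psi(y)}t$, where $t\in\N\cup\bX$ and $\psi\in\cL$. An \emph{$\cL$-polynomial} is obtained from a monomial by applying finitely many sums $\sum_{\bar x:\varphi(\bar x)}$ over tuples of elements and $\sum_{\bar Z:\varphi(\bar Z)}$ over tuples of subsets, with $\varphi\in\cL$. Each formula may mention the variables of the sums that enclose it.
\end{definition}

As in \cite{KM}, symbols naming the elements in a sum or product are treated as free variables. An $\cL(\rho)$-polynomial $P$ assigns to each $\rho$-structure $\fC$ a value $P(\fC)\in\N[\bX]$. A \emph{$\CFOL$-parameter} is a $\CFOL$-polynomial with no sums over subsets and no factors $\prod_{y:\psi(y)}t$. For a sentence $\Omega$, the matrix $M(\Box,\Omega)$ has the entries $[\fA\op\fB\models\Omega]$.

\subsection*{The Finite Rank Theorems}

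\begin{theorem}[Finite Rank Theorem for $\cL$-polynomials, \cite{KM}]
\label{th:main}
Let $\cL$ be a tame fragment for which $\rich$ is $\cL$-smooth. Let $\Box$ be an $\cL$-sum-like operation from $\tau$-structures to $\rho$-structures, and let $P$ be an $\cL(\rho)$-polynomial.
\begin{enumerate}
\item $M(\Box,P)$ has finite rank over $\Q(\bX)$, and each evaluation of it in a field has finite rank over that field.
\item There are $\cL(\tau)$-polynomials $p_1,\dots,p_r$, a monomial $c\in\N[\bX]$ and numbers $e_{ij}\in\{0,1\}$ such that, for all $\fA$ and $\fB$,
\[
P(\fA\op\fB)=c\sum_{i,j=1}^{r}e_{ij}\,p_i(\fA)\,p_j(\fB).
\]
\end{enumerate}
\end{theorem}

Part (ii) is the Bilinear Reduction Theorem of \cite{KM}. It is an identity in $\N[\bX]$, so it holds under every evaluation in a commutative semiring. Coefficients from such a semiring can be treated as extra indeterminates.

\begin{theorem}[Finite Rank Theorems for $\CMSOL$ and $\CFOL$, \cite{GKM,KM}]
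\label{th:concrete}
\leavevmode
\begin{enumerate}
\item The conclusions of Theorem \ref{th:main} hold for $\cL=\CMSOL$.
\item If $\boxtimes$ is $\CFOL$-product-like and $P$ is a $\CFOL$-parameter, then $M(\boxtimes,P)$ has finite rank.
\end{enumerate}
\end{theorem}

Both theorems come from the following identity, which does not need smoothness.

\begin{prop}[Factorization]
\label{p:factor}
Let $\cL$ satisfy \textup{(T1)} and \textup{(T2)}. Let $\Box$ be an $\cL$-sum-like operation on $\tau$-structures and $P$ an $\cL$-polynomial. There are unary relation symbols $\bar U=U_1,\dots,U_s$, an $\cL$-sentence $\Omega$ over $(\tau\cup\bar U)^+$, a monomial $c\in\N[\bX]$ and a weight
\[
w(\bar U)=t_1^{|U_1|}\cdots t_s^{|U_s|},\qquad t_1,\dots,t_s\in\N\cup\bX,
\]
such that, for all $\fA$ and $\fB$,
\begin{equation}
\label{eq:factor}
P(\fA\op\fB)=c\sum_{\bar V\subseteq A}\ \sum_{\bar V'\subseteq B}
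w(\bar V)\,\bigl[\langle\fA,\bar V\rangle\rich\langle\fB,\bar V'\rangle\models\Omega\bigr]\,w(\bar V').
\end{equation}
\end{prop}

\section{Merits and Limitations of the Factorization}
\label{se:merits}

\subsection*{Merits}

Equation \eqref{eq:factor} is the matrix identity of the introduction. The row of $W$ indexed by $\fA$ has the entry $w(\bar V)$ in the column $\langle\fA,\bar V\rangle$, and zeros in all other columns. If $M(\rich,\Omega)$ is a sum of $r$ matrices of rank one, substituting this sum into \eqref{eq:factor} writes $M(\Box,P)$ as a sum of $r$ matrices of rank at most one. So over $\Q(\bX)$, and for every evaluation in a field,
\[
\operatorname{rank}M(\Box,P)\le\operatorname{rank}M(\rich,\Omega).
\]
This identifies the exact hypothesis behind the theorem. Logics satisfying conditions like (i) below were studied by N.~Labai and J.A.~Makowsky \cite{LM15}.

\begin{cor}
For a logic $\cL$ satisfying \textup{(T1)} and \textup{(T2)} the following are equivalent.
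\begin{enumerate}
\item $M(\rich,\Omega)$ has finite rank over $\Q$ for all $\tau$ and all $\cL(\tau^+)$-sentences $\Omega$.
\item $M(\Box,P)$ has finite rank over $\Q(\bX)$ for all $\cL$-sum-like operations $\Box$ and all $\cL$-polynomials $P$.
\end{enumerate}
\end{cor}

\begin{proof}
The inequality shows that (i) implies (ii). Conversely, $\rich$ is sum-like, and the truth value of $\Omega$ is the $\cL$-polynomial $\sum_{Z:\,\Omega\land\forall y\neg Z(y)}1$.
\end{proof}

\subsection*{Limitations}

The sentence $\Omega$ has more predicates than the formulas in $P$, and it may have larger quantifier rank. For the rich disjoint union, the proof in \cite{KM} gives auxiliary polynomials of the same quantifier rank as $P$. Ours does not, and Theorem \ref{th:main} does not ask for it.

The second order sums in Definition \ref{def:pol} range over subsets. The definition in \cite{KM} leaves the arity unspecified, but the proof there sums over subsets, and \cite{LM13} makes the restriction explicit. Without it the theorem is false. Indeed, let $P(\fC)=\sum_{R\subseteq C^2}1=2^{|C|^2}$. On structures of sizes $i$ and $j$, the entry of $M(\rich,P)$ is $2^{i^2}\,(4^{i})^{j}\,2^{j^2}$. After scaling rows and columns this is an infinite Vandermonde matrix. Sums over sets of edges are covered by the vocabulary of hypergraphs; see also Remark \ref{rem:arity}.

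\section{Proof of the Finite Rank Theorem}
\label{se:proof}

\subsection{The factorization}

\begin{proof}[Proof of Proposition \ref{p:factor}]
\emph{Step 1: naming the sets.}
Let $\varphi$ be the conjunction of the conditions of all the sums in $P$. By Definition \ref{def:pol},
\[
P(\fC)=c\sum_{\bar x,\bar Z:\ \varphi(\bar x,\bar Z)}\ \prod_{j=1}^{m}t_j^{\,|\{y\,:\,\psi_j(y,\bar x,\bar Z)\}|},
\]
where $\bar x=x_1,\dots,x_k$ and $c$ is the product of the factors of the form $t$. Take new unary symbols $\bar Y$ and $\bar S$, put $\bar U=(\bar Y,\bar S,\bar Z)$, and let $\Omega_0$ be the sentence
\[
\exists\bar x\,\Bigl(\varphi(\bar x,\bar Z)\ \land\
\bigwedge_{i\le k}\forall y\,\bigl(S_i(y)\leftrightarrow y=x_i\bigr)\ \land\
\bigwedge_{j\le m}\forall y\,\bigl(Y_j(y)\leftrightarrow\psi_j(y,\bar x,\bar Z)\bigr)\Bigr).
\]
It is in $\cL$ by (T1). Setting $S_i=\{x_i\}$ and $Y_j=\{y:\psi_j(y,\bar x,\bar Z)\}$ maps the pairs $(\bar x,\bar Z)$ satisfying $\varphi$ bijectively onto the tuples $\bar U$ satisfying $\Omega_0$. With $t_j=1$ for $j>m$, the term indexed by $(\bar x,\bar Z)$ equals $w(\bar U)$. Hence
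\[
P(\fC)=c\sum_{\bar U\subseteq C}\bigl[\langle\fC,\bar U\rangle\models\Omega_0\bigr]\,w(\bar U).
\]

\emph{Step 2: translating back.}
Let $\fA\op\fB=\Phi^\star(\fA\rich\fB)$, with universe defined by $\delta$. Extend $\Phi$ by letting each $U_i$ be defined by the formula $U_i(y)$, and put
\[
\Omega\ =\ \Phi^\sharp(\Omega_0)\land\bigwedge_{i\le s}\forall y\,\bigl(U_i(y)\to\delta(y)\bigr).
\]
This is in $\cL$ by (T1) and (T2). It holds in $\langle\fA\rich\fB,\bar U\rangle$ iff $\bar U$ lies in the universe of $\fA\op\fB$ and satisfies $\Omega_0$ there. Hence
\[
P(\fA\op\fB)=c\sum_{\bar U\subseteq A\sqcup B}\bigl[\langle\fA\rich\fB,\bar U\rangle\models\Omega\bigr]\,w(\bar U).
\]

\emph{Step 3: splitting.}
The tuples $\bar U\subseteq A\sqcup B$ correspond bijectively to the pairs $\bar V\subseteq A$, $\bar V'\subseteq B$, by $U_i=V_i\sqcup V_i'$. We have $w(\bar U)=w(\bar V)\,w(\bar V')$ and $\langle\fA\rich\fB,\bar U\rangle=\langle\fA,\bar V\rangle\rich\langle\fB,\bar V'\rangle$. This gives \eqref{eq:factor}.
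\end{proof}

\subsection{Finite rank}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $q$ be the quantifier rank of $\Omega$. By (T3) and (T1), the $(\tau\cup\bar U)$-structures fall into finitely many $\equiv_q$-classes $K_1,\dots,K_r$, each defined by an $\cL$-sentence. By smoothness, the truth value in \eqref{eq:factor} is a constant $e_{ij}$ for $\langle\fA,\bar V\rangle\in K_i$ and $\langle\fB,\bar V'\rangle\in K_j$. Collecting terms gives (ii), with the $\cL(\tau)$-polynomials
\[
p_i(\fA)=\sum_{\bar V:\ \langle\fA,\bar V\rangle\in K_i}w(\bar V).
\]
By (ii), every row of $M(\Box,P)$ is a linear combination of the $r$ vectors $(p_j(\fB))_{\fB}$, also after evaluation. This gives (i).
\end{proof}

\begin{rem}
\label{rem:arity}
The proof also allows sums over relations of higher arity, provided the summation conditions exclude tuples that meet both $A$ and $B$. Sets of edges in a disjoint union of graphs are an example. Such a relation is the union of its restrictions to $A$ and to $B$, which is all that Step~3 needs. The containment in Step~2 is then taken in each coordinate.
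\end{rem}

\section{Proving Finite Rank for $\CMSOL$ and $\CFOL$}
\label{se:cmsol}

The logics $\CMSOL$ and $\CFOL$ extend $\MSOL$ and $\FOL$ by quantifiers $\dd_{m,i}x\,\chi(x)$, meaning that the number of $x$ satisfying $\chi$ is congruent to $i$ modulo $m$.

\subsection{$\CMSOL$-polynomials}

The next lemma is due to B.~Courcelle \cite{Cou90}. To keep the paper self-contained we include a proof, by the method of S.~Feferman and R.~Vaught \cite{FV}.

\begin{lem}
\label{lem:cmsol}
For every $\CMSOL(\tau^+)$-sentence $\Omega$, the $\tau$-structures can be partitioned into finitely many $\CMSOL$-definable classes such that the truth of $\Omega$ in $\fA\rich\fB$ depends only on the classes of $\fA$ and $\fB$.
\end{lem}

\begin{proof}
Replace the constants by singleton unary relations. Replace each $\dd_{m,i}x\,\chi(x)$ by
\[
\exists Z\,\bigl(\forall x\,(Z(x)\leftrightarrow\chi(x))\land |Z|\equiv i\ (\mathrm{mod}\ m)\bigr),
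\]
and represent elements by singletons. Then $\Omega$ is built by Boolean operations and set quantifiers $\exists Z$ from the atoms
\[
Z\subseteq Z',\qquad R\cap(Z_1\times\dots\times Z_k)\neq\emptyset,\qquad |Z|=1,\qquad |Z|\equiv i\ (\mathrm{mod}\ m).
\]

A \emph{left condition} is a $\CMSOL(\tau)$-formula evaluated in $\fA$, with each set variable $Z$ read as $Z\cap A$. \emph{Right conditions} are defined likewise for $\fB$. We show by induction that on rich disjoint unions every formula built in this way is equivalent to a Boolean combination of left and right conditions.

The first atom holds iff it holds on both sides. The second holds iff it holds on at least one side, since no tuple of $R$ meets both $A$ and $B$. For the last two, use $|Z|=|Z\cap A|+|Z\cap B|$ and distinguish finitely many cases. Boolean operations preserve the claim. For $\exists Z\,\chi$, write $\chi$ as $\bigvee_i(\alpha_i\land\beta_i)$ with left conditions $\alpha_i$ and right conditions $\beta_i$. The sets $Z\cap A$ and $Z\cap B$ can be chosen independently, so $\exists Z\,\chi$ is equivalent to $\bigvee_i\bigl((\exists Z\,\alpha_i)\land(\exists Z\,\beta_i)\bigr)$.

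Finally, classify the $\tau$-structures by the truth values of the finitely many sentences that occur as left or right conditions for $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:concrete}(i)]
$\CMSOL$ satisfies (T1) and (T2), so Proposition \ref{p:factor} applies. In the proof of Theorem \ref{th:main}, take for $K_1,\dots,K_r$ the classes given by Lemma \ref{lem:cmsol} for $\Omega$ and the vocabulary $\tau\cup\bar U$.
\end{proof}

In particular, the rank is finite for every sublogic of $\CMSOL$, whatever its closure properties. This includes the finite variable fragments.

\subsection{$\CFOL$-parameters}

Product-like operations reduce to the previous case, so we do not need a Feferman-Vaught Theorem for products.

\begin{proof}[Proof of Theorem \ref{th:concrete}(ii)]
We first recall why $\CFOL$ can count tuples modulo $m$, by induction on their length. Given $\chi(y,\bar z)$, let $n_j$ be the number of $y$ for which the number of $\bar z$ satisfying $\chi(y,\bar z)$ is congruent to $j$. By induction this condition on $y$ is in $\CFOL$, so the residue of $n_j$ can be tested in $\CFOL$. The number of tuples $(y,\bar z)$ satisfying $\chi$ is congruent to $\sum_{j<m}j\,n_j$. Its residue is therefore determined by finitely many such tests.

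Now $P(\fC)=c\cdot|\{\bar x\in C^k:\fC\models\varphi(\bar x)\}|$ with $\varphi\in\CFOL$, and $\fA\boxtimes\fB=\Phi^\star(\fA\rich\fB)$ for a transduction $\Phi$ on $d$-tuples. In $\varphi$, replace each variable by a $d$-tuple restricted to the universe formula of $\Phi$, and substitute the definitions given by $\Phi$. By the previous paragraph the result is equivalent to a $\CFOL$-formula $\varphi'$ in $dk$ free variables. So
\[
P(\fA\boxtimes\fB)=P'(\fA\rich\fB),\qquad\text{where } P'=\sum_{\bar x:\ \varphi'(\bar x)}c .
\]
Since $P'$ is a $\CMSOL$-polynomial and $\rich$ is sum-like, part (i) shows that $M(\boxtimes,P)=M(\rich,P')$ has finite rank.
\end{proof}

\end{document}
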